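\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\S{\mathbb S^{n-1}}
\def\X{\mathcal X}
\def\la{\langle}
\def\ra{\rangle}
\def\Sch{{\rm Sch}}
\def\supp{\operatorname{supp}}

\title[Wave operators for metric perturbations]{The sharp $L^p$-bounds of wave operators for metric perturbations of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^p$-bounds of the wave operators $W_\pm$ for $H=-\Delta_g$ on $\R^n$, $n\ge2$, where the smooth metric $g$ is Euclidean outside a compact set.

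The low energy part of $W_\pm$ is always bounded on $L^p$ for $1\le p\le\infty$. If $g$ is nontrapping and not flat, the part at a large frequency $\lambda$ has norm comparable to
$$\lambda^{(n-1)|\frac12-\frac1p|},\qquad 1\le p\le\infty .$$
The lower bound holds for every non-flat metric, trapping or not. Hence $W_\pm$ are bounded on $L^p$ for some $p\ne2$ if and only if $g$ is flat.

Furthermore, following an idea of Cheng, Soffer, Wu and Yao, we reduce unboundedness to lower bounds for $e^{-itH}$. This shows that for a non-flat metric no operator intertwining $H$ with $-\Delta$ is bounded on $L^p$, $p>2$, and that under stable trapping such an operator loses infinitely many derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $g$ be a smooth Riemannian metric on $\R^n$ which is Euclidean outside a compact set. Put $H=-\Delta_g$, $H_0=-\Delta$ and $P_0=\sqrt{H_0}$. The spaces $L^p(d{\rm vol}_g)$ and $L^p(dx)$ have the same elements and equivalent norms, and we write $L^p$ for both. The wave operators
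$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$$
exist and are unitary from $L^2(dx)$ onto $L^2(d{\rm vol}_g)$, see \cite{Yaf}. For bounded Borel functions $F$ they satisfy
\begin{equation}\label{inter}
F(H)=W_\pm F(H_0)W_\pm^* .
\end{equation}
Thus $L^p$-bounds for $W_\pm$ transfer estimates for Fourier multipliers to $H$.

Since the work of Yajima \cite{Yaj}, such bounds have been studied in great detail for perturbations of lower order. Cheng, Soffer, Wu and Yao \cite{CSWY} treated $(-\Delta)^m+V$ in low odd dimensions with every type of zero energy singularity. Their positive results come from extracting the oscillation in $|x|\pm|y|$ from the kernel of $W_\pm$, and from cancellations which gain powers of the energy. Their negative results come from \eqref{inter}: a bounded wave operator would force $e^{-itH}$ to decay faster than it does.

Here we use these ideas for a perturbation of the principal part. The Born series is then of no use at high energy, because the perturbation changes the classical trajectories. We ask for which $g$ and $p$ the operators $W_\pm$ are bounded on $L^p$, and how many derivatives they lose otherwise.

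\subsection{The main results}
After a dilation we may work under the following hypothesis.

\begin{assumption}\label{ass}
$n\ge2$, and $g$ is a smooth Riemannian metric on $\R^n$ which is Euclidean for $|x|\ge1$.
\end{assumption}

\begin{definition}
The metric $g$ is \emph{flat} if $(\R^n,g)$ is isometric to Euclidean space. It is \emph{nontrapping} if every geodesic tends to infinity in both time directions.
\end{definition}

Fix a smooth function $\chi$ equal to $1$ on $[0,1.1]$ and to $0$ on $[1.8,\infty)$. Put $\psi(k)=\chi(k)-\chi(2k)$. Then $\psi$ is supported in $(\frac12,2)$ and equals $1$ near $k=1$. Let
$$s_p=(n-1)\Big|\frac12-\frac1p\Big| .$$

\begin{theorem}\label{upper}
Let Assumption \ref{ass} hold and let $1\le p\le\infty$.

{\rm(i)} The operators $W_\pm\chi(P_0)$ are bounded on $L^p$.

{\rm(ii)} If $g$ is nontrapping, then $\|W_\pm\psi(P_0/\lambda)\|_{p\to p}\lesssim\lambda^{s_p}$ for all $\lambda\ge1$.
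\end{theorem}

The exponent is attained by every metric that is not flat. No genericity or nontrapping condition is needed for this.

\begin{theorem}\label{lower}
Let Assumption \ref{ass} hold and let $1\le p\le\infty$. If $g$ is not flat, then $\|W_\pm\psi(P_0/\lambda)\|_{p\to p}\gtrsim\lambda^{s_p}$ for all large $\lambda$.
\end{theorem}

\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold, $1\le p\le\infty$ and $p\neq2$.

{\rm(i)} $W_\pm$ are bounded on $L^p$ if and only if $g$ is flat.

{\rm(ii)} If $g$ is nontrapping and not flat, then $W_\pm\la D\ra^{-s}$ are bounded on $L^p$ for $s>s_p$ and unbounded for $s<s_p$. At the endpoint, $W_\pm$ map the Besov space $B^{s_p}_{p,1}$ to $L^p$.
\end{corollary}

Indeed, the bounds follow by summing over $\lambda=2^j$, and the unboundedness follows from $\|\la D\ra^s\psi(P_0/\lambda)\|_{p\to p}\lesssim\lambda^s$. If $g$ is flat, there is an isometry $\kappa$ onto Euclidean space which is the identity for $|x|\geq1$, and $W_\pm f=f\circ\kappa$.

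One might hope to avoid the loss by using another operator in \eqref{inter}. For $p>2$ this is impossible. Call a bounded operator $\mathcal W:L^2(dx)\to L^2(d{\rm vol}_g)$ an \emph{intertwiner} if $e^{-itH}=\mathcal We^{-itH_0}\mathcal W^*$ for all $t$.

\begin{theorem}\label{any}
Let Assumption \ref{ass} hold, let $2<p\le\infty$, and let $\mathcal W$ be an intertwiner.

{\rm(i)} If $g$ is not flat, then $\mathcal W\la D\ra^{-s}$ is unbounded on $L^p$ for $s<\frac16(\frac12-\frac1p)$.

{\rm(ii)} Suppose there are $\lambda_j\to\infty$ and $u_j$ supported in a fixed compact set such that $\|u_j\|_2=1$ and $\|(H-\lambda_j^2)u_j\|_2=O(\lambda_j^{-\infty})$. Then $\mathcal W\la D\ra^{-s}$ is unbounded on $L^p$ for every $s$.
\end{theorem}

\begin{remark}
Some comments are in order.
\begin{itemize}
\item The hypothesis of (ii) holds if an open subset of $(\R^n,g)$ is isometric to a neighbourhood of a great circle in the round sphere $\mathbb S^n$. One cuts off the spherical harmonics $(x_1+ix_2)^j$, which are exponentially small away from that circle. So the nontrapping condition cannot be dropped from Theorem \ref{upper}(ii).
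\item We do not decide whether $W_\pm\la D\ra^{-s_p}$ is bounded on $L^p$ for nontrapping $g$ and $1<p<\infty$. We do not claim that the constant $\frac16$ is optimal, and we do not treat perturbations without compact support.
\end{itemize}
\end{remark}

\begin{table}[h]
\renewcommand\arraystretch{1.4}
\begin{tabular}{|l|c|c|}
\hline
Metric & $W_\pm$ & Any intertwiner, $p>2$\\ \hline
flat & $0$ & \\ \hline
not flat, nontrapping & $s_p$ & $\ge\frac16(\frac12-\frac1p)$\\ \hline
not flat & $\ge s_p$ & $\ge\frac16(\frac12-\frac1p)$\\ \hline
as in Theorem \ref{any}(ii) & $\infty$ for $p>2$ & $\infty$\\ \hline
\end{tabular}
\medskip
\caption{The critical number of derivatives lost on $L^p$}
\end{table}

\subsubsection{Some applications}
Theorem \ref{upper}, Proposition \ref{low} below and \eqref{inter} give a transference principle.

\begin{corollary}
Let $F$ be a bounded Borel function and $1\le p\le q\le\infty$. Under Assumption \ref{ass},
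$$\|F(H)\chi(\sqrt H)\|_{p\to q}\lesssim\|F(H_0)\|_{p\to q}.$$
If $g$ is nontrapping, then for $\lambda\ge1$,
$$\|F(H)\psi(\sqrt H/\lambda)\|_{p\to q}\lesssim\lambda^{s_p+s_q}\|F(H_0)\|_{p\to q}.$$
The constants do not depend on $F$.
\end{corollary}

\subsection{Further related backgrounds}
For $-\Delta+V$ and $(-\Delta)^m+V$ we refer to \cite{Yaj,BS,EG,CSWY,CSWY2}, and to \cite{CMY} for the exponents $p=1,\infty$. Critical electromagnetic potentials in the plane are treated in \cite{DGZ}. Erdo\u gan, Goldberg and Green \cite{EGG} found rough potentials for which boundedness fails at large $p$. Hoshiya and Taira \cite{HT} proved unboundedness for all $p\ne2$ for slowly decaying potentials on the line. In all these works the principal part is unperturbed. We know of no earlier global $L^p$ theory of wave operators for metrics.

It is well known that the scattering theory of a metric is described at high energy by Fourier integral operators \cite{Gui,Ale,HW2}. The number $s_p$ is the loss in the local theorem of Seeger, Sogge and Stein \cite{SSS}. That loss is known to be sharp when a certain Hessian has rank $n-1$, see \cite{SSS,Ruz}. Two further facts are needed here. The first is that the loss does not increase when $x$ and $y$ tend to infinity, although the waves then travel for unbounded times. The second is that rank $n-1$ occurs for every non-flat metric.

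Conjugate points are known to spoil the $L^1\to L^\infty$ dispersive estimate, see \cite{HW1,JZ}. For Theorem \ref{any} we prove that they spoil the $L^{p'}\to L^p$ estimate for each $p>2$.

\subsection{The outline of the proof}
Complex conjugation exchanges $W_+$ and $W_-$. So we consider only $W=W_-$, and we write $W_\lambda=W\psi(P_0/\lambda)$.

\subsubsection{The low energy part}
As in \cite{CSWY}, we factor $e^{ik|x|}$ out of the resolvent and obtain kernels concentrated near $|x|=|y|$. The cancellation comes from the fact that $H-H_0$ annihilates constants.

\subsubsection{The high energy part}
Vainberg's construction \cite{Vai} separates the motion into a free incoming flight, a passage of bounded duration through the perturbation, and a free outgoing flight. We measure the passage in an $\ell^1$ norm of wave packets. This is a single-frequency version of the spaces of Smith \cite{Smi} and of Hassell, Portal and Rozendaal \cite{HPR}. In this norm the passage costs nothing. A point source at distance $t$ arrives with norm $\lambda^{\frac{n-1}2}t^{-\frac{n-1}2}$, and the outgoing flight costs $t^{\frac{n-1}2}$. The powers of $t$ cancel.

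\subsubsection{The unboundedness}
We show that for a non-flat metric the outgoing direction of some geodesic depends nondegenerately on the impact parameter. This gives Theorem \ref{lower}. For Theorem \ref{any} we use the reduction to time decay from \cite{CSWY}.

\subsection{Notations}
\begin{itemize}
\item $B_r=\{|x|<r\}$, $\la x\ra=(1+|x|^2)^{1/2}$, $e_\xi(x)=e^{ix\cdot\xi}$, and $h=1/\lambda$.
\item $\|T\|_{p\to q}$ is the best constant in $\|Tf\|_q\le C\|f\|_p$ for $f\in L^2\cap L^p$.
\item $\|T\|_\Sch=\sup_y\int|T(x,y)|dx+\sup_x\int|T(x,y)|dy$. It dominates $\|T\|_{p\to p}$ for $1\le p\le\infty$. The operator $T^{\rm t}$ has kernel $T(y,x)$.
\item For $j=1,2$, the function $\eta_j\in C_c^\infty(B_{j+1})$ equals $1$ near $\overline{B_j}$.
\item $L=H-H_0$, $J=1-\eta_1$, and $C=HJ-JH_0=[\Delta,\eta_1]$.
\item $S(t)=\sin(t\sqrt H)/\sqrt H$ and $S_0(t)=\sin(tP_0)/P_0$.
\end{itemize}

\subsection{The organization of paper}
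Section \ref{pre} contains the preliminaries and states two key lemmas. Sections \ref{sec-low} and \ref{sec-high} prove the two parts of Theorem \ref{upper}. Section \ref{sec-unb} proves Theorems \ref{lower} and \ref{any}. The key lemmas are proved in Section \ref{sec-key}, and the geometric input in Appendix \ref{app}.

\section{Preliminaries}\label{pre}

\subsection{Properties of the free resolvent}
For $k>0$ let $R_0(k)=(H_0-k^2-i0)^{-1}$. It is given by a Hankel function, which yields two standard facts. First,
\begin{equation}\label{ker}
R_0(k)(x,z)=k^{n-2}e^{ik|x-z|}G(k|x-z|),\qquad |(r\partial_r)^jG(r)|\lesssim_j m(r),
\end{equation}
where $m(r)=r^{\frac32-n}$ for $r\le1$ and $m(r)=r^{-\frac{n-1}2}$ for $r\ge1$. Second, as operators from $H^s_{\rm comp}$ to $H^{s+2}_{\rm loc}$,
\begin{equation}\label{exp}
R_0(k)=N_1(k)+k^{n-2}(\log k)N_2(k)
\end{equation}
with $N_1,N_2$ entire. The kernel of $N_1(0)$ is the Newtonian kernel, up to an additive constant when $n=2$. When $n=2$ the kernel of $N_2(0)$ is constant.

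A function is \emph{outgoing} at frequency $k$ if it agrees outside a compact set with $R_0(k)f$ for some compactly supported $f$. We use the following facts of stationary scattering theory, see \cite{Yaf} and \cite[Chapter 4]{DZ}. An outgoing solution of $(H-k^2)u=0$ vanishes. For each $\xi\ne0$ there is a unique solution $u_\xi$ of $(H-|\xi|^2)u_\xi=0$ with $u_\xi-e_\xi$ outgoing, and
\begin{equation}\label{stat}
W_\lambda f(x)=(2\pi)^{-n}\int u_\xi(x)\psi(|\xi|/\lambda)\hat f(\xi)\,d\xi,\qquad f\in\mathcal S .
\end{equation}
By uniqueness for $H_0$, every outgoing $u$ satisfies
\begin{equation}\label{outg}
u=R_0(k)(H_0-k^2)u .
\end{equation}

\subsection{A criterion for $L^p$-boundedness}
Let $b$ be smooth and supported in a fixed compact subset of $\R^n\setminus\{0\}$. Stationary phase in the angles, followed by integration by parts in $|\xi|$, gives the usual bound
\begin{equation}\label{wave}
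\Big|\int e^{i(t|\xi|-y\cdot\xi)}b(\xi)d\xi\Big|\lesssim\|b\|_{C^l}\la y\ra^{-\frac{n-1}2}\la|t|-|y|\ra^{-N},\qquad l=l(n,N).
\end{equation}
The next lemma adapts the kernel estimates of \cite[Sections 3 and 4]{CSWY}.

\begin{lemma}\label{far}
There is $l=l(n)$ with the following property. Let $\mu>0$. Suppose that $a(z,\xi)$ vanishes for $z\notin \overline{B_3}$, and that $|\partial_\xi^\alpha a|\le A\mu^{-|\alpha|}$ for $|\alpha|\le l$ and $|\xi|/\mu\in\supp\psi$. Then
$$Tf(x)=(2\pi)^{-n}\int\big(R_0(|\xi|)a(\cdot,\xi)\big)(x)\,\psi(|\xi|/\mu)\hat f(\xi)\,d\xi$$
satisfies $\|T\|_\Sch\lesssim A\mu^{-1/2}\la\mu\ra^{l+n}$.
\end{lemma}

\begin{proof}
Write $\big(R_0(|\xi|)a(\cdot,\xi)\big)(x)=e^{i|\xi||x|}r(x,\xi)$. For $z\in B_3$ we have $\big||x-z|-|x|\big|\le3$, and $\int_{B_3}m(\mu|x-z|)dz\lesssim m(\mu\la x\ra)$. So \eqref{ker} gives
$$|\partial_\xi^\alpha r(x,\xi)|\lesssim A\mu^{n-2-|\alpha|}\la\mu\ra^{|\alpha|}m(\mu\la x\ra).$$
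Rescaling and applying \eqref{wave} with $t=\mu|x|$ and $N=n+2$, we get
$$|T(x,y)|\lesssim A\la\mu\ra^l\mu^{2n-2}\,m(\mu\la x\ra)\,\la\mu y\ra^{-\frac{n-1}2}\la\mu(|x|-|y|)\ra^{-n-2}.$$
Integrate in polar coordinates. Since $m$ is decreasing and $m(|x|)$ is locally integrable, the $x$-integral is $O(A\la\mu\ra^l\mu^{n-2})$. The $y$-integral is at most a constant times
$$A\la\mu\ra^l\mu^{n-2}m(\mu\la x\ra)\la\mu x\ra^{\frac{n-1}2}\lesssim A\la\mu\ra^l\mu^{n-2}(1+m(\mu)).$$
This proves the lemma.
\end{proof}

\subsection{Two key lemmas}
Let $0<h\ll1$. For $\omega\in\S$ choose an orthonormal basis $\omega,v_2,\dots,v_n$, and put
$$\partial_\omega=(h\,\omega\cdot\nabla,\ h^{1/2}v_2\cdot\nabla,\ \dots,\ h^{1/2}v_n\cdot\nabla),\qquad \|u\|_\omega=\sum_{|\alpha|\le2n}\|\partial_\omega^\alpha u\|_1 .$$
Define
$$\|u\|_\X=\inf\Big\{\sum_i\|u_i\|_{\omega_i}:\ u=\sum_iu_i\Big\},$$
where the sums are finite and the directions $\omega_i$ are arbitrary. For each $h$ this is an equivalent norm on $W^{2n,1}$. Uniformly in $h$ we have $\|u\|_1\le\|u\|_\X\lesssim\|u\|_{W^{2n,1}}$, and multiplication by a smooth function with bounded derivatives is bounded on $\X$.

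In both lemmas $b\in C_c^\infty((0,\infty))$ and $\rho\in C_c^\infty(\R^n)$ are fixed.

\begin{lemma}\label{free}
Uniformly in $h$, $t\in\R$ and $y\in\R^n$,
\begin{align}
\|e^{itP_0}b(hP_0)u\|_1&\lesssim\la t\ra^{\frac{n-1}2}\|u\|_\X,\label{out}\\
\|\rho\,e^{itP_0}b(hP_0)\delta_y\|_\X&\lesssim h^{-\frac{n-1}2}\la t\ra^{-\frac{n-1}2}\la|t|-|y|\ra^{-2}.\label{in}
\end{align}
\end{lemma}

\begin{lemma}\label{curved}
Put $C_h=Cb(hP_0)\rho$. Let $K$ be $S(t)C_h$ or $h\partial_tS(t)C_h$, with $t$ in a bounded interval. Then the kernel of $K$ is smooth and supported in a fixed compact set. Uniformly in $h$ and $t$,
\begin{equation}\label{K}
\|Ku\|_\X+\|K^{\rm t}u\|_\X\lesssim\min\big\{\|u\|_\X,\ h^{-\frac{n-1}2}\|u\|_1\big\}.
\end{equation}
\end{lemma}

\section{Low energy estimates}\label{sec-low}

\begin{proposition}\label{low}
For each $\lambda_0>0$ we have $\|W_\mu-\psi(P_0/\mu)\|_\Sch\lesssim\mu^{1/2}$ for $0<\mu\le\lambda_0$.
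\end{proposition}

Since $\chi(k)=\sum_{j\le0}\psi(2^{-j}k)$ for $k>0$, summation gives $\|W\chi(P_0)-\chi(P_0)\|_\Sch<\infty$. This proves Theorem \ref{upper}(i). It also proves Theorem \ref{upper}(ii) for bounded $\lambda$.

\begin{proof}
Fix an integer $s>n/2$. Let $\mathcal H$ be the space of $H^s$ functions supported in $\overline{B_2}$, and put $M(k)=I+LR_0(k)$ on $\mathcal H$. Since $L$ annihilates constants, \eqref{exp} shows that $M(k)$ is norm continuous on $[0,\infty)$. It also shows that each $(k\partial_k)^jM(k)$ is bounded on bounded intervals.

We claim that $M(k)$ is invertible for $k\ge0$. It is an elliptic pseudodifferential operator of order zero, with principal symbol $|\xi|_g^2/|\xi|^2$, and $M(k)-I$ has its range supported in $\overline{B_1}$. So it is Fredholm. Deforming $g$ linearly to the Euclidean metric shows that the index is zero.

Suppose $M(k)f=0$. If $k>0$, then $u=R_0(k)f$ is an outgoing solution of $(H-k^2)u=0$. So $u=0$ and $f=0$. If $k=0$, the Newtonian potential $u$ of $f$ satisfies $Hu=0$. For $n\ge3$ it tends to zero at infinity. The same is true for $n=2$, because Green's formula for $g$ shows that the flux of $u$ through large circles vanishes, so that $\int f=0$. By the maximum principle $u=0$, and again $f=0$. This proves the claim.

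It follows that each $(k\partial_k)^jM(k)^{-1}$ is bounded on bounded intervals, and that
$$u_\xi=e_\xi-R_0(|\xi|)a(\cdot,\xi),\qquad a(\cdot,\xi)=M(|\xi|)^{-1}Le_\xi .$$
Since $L1=0$, we have $\|\partial_\xi^\alpha Le_\xi\|_{H^s}\lesssim\mu^{1-|\alpha|}$ for $|\xi|\sim\mu\le\lambda_0$. By Sobolev embedding, Lemma \ref{far} applies with $A\lesssim\mu$. The proposition now follows from \eqref{stat}.
\end{proof}

\section{High energy estimates}\label{sec-high}
In this section $g$ is nontrapping and $\lambda=1/h$ is large. Theorem \ref{upper}(ii) follows from the next result by interpolation with the $L^2$ bound.

\begin{theorem}\label{high}
$\|W_\lambda\|_\Sch\lesssim h^{-\frac{n-1}2}$.
\end{theorem}

\subsection{The parametrix}
A geodesic which has left $\overline{B_4}$ never returns. By compactness there is $T>0$ such that each unit speed geodesic starting in $\overline{B_4}$ lies outside $\overline{B_4}$ for all $t\ge T$. Choose a smooth $\theta$ equal to $1$ on $(-\infty,T]$ and to $0$ on $[T+1,\infty)$. On functions supported in $B_4$ define
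\begin{gather*}
F(t)=2\theta'(t)\partial_tS(t)+\theta''(t)S(t),\qquad \hat F(k)=\int e^{ikt}F(t)dt,\\
A(k)=\int_0^\infty e^{ikt}\theta(t)S(t)dt,\qquad Q(k)=A(k)-JR_0(k)(1-\eta_2)\hat F(k).
\end{gather*}
By finite speed of propagation, $A(k)f$ and $F(t)f$ are supported in $B_{T+5}$. Hence $Q(k)f$ is outgoing. Two integrations by parts in $t$ give $(H-k^2)A(k)=I+\hat F(k)$. Therefore
\begin{equation}\label{QE}
(H-k^2)Q(k)=I+E(k),\qquad E(k)=\eta_2\hat F(k)-CR_0(k)(1-\eta_2)\hat F(k).
\end{equation}

\begin{lemma}\label{E}
For $y\in\overline{B_3}$ the kernel $E(k)(x,y)$ is smooth and supported in $x\in B_3$. All its derivatives in $(k,x,y)$ are $O(k^{-\infty})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $f$ be a distribution with compact support in $B_4$. The singularities of $S(t)f$ travel along unit speed geodesics starting in $\supp f$. For $t\ge T$ these are straight lines outside $\overline{B_4}$. So $\eta_2F(t)f$ is smooth in $(t,x)$, and $\eta_2F(t)$ has a kernel smooth in $(t,x,y)$. This kernel is compactly supported in $t$, which settles the first term of $E(k)$.

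The second term applied to $f$ is, up to sign, the Fourier transform in $t$ of $Cw(t)$, where
$$w(t)=\int_{t'<t}S_0(t-t')(1-\eta_2)F(t')f\,dt' .$$
This is the forward solution of the free wave equation with a source whose singularities lie on the same straight lines. So $w$ is smooth on $\R\times B_4$, and it vanishes for $t\le T$. For $t>|x-z|$ the kernel of $S_0(t)$ is $c_n(t^2-|x-z|^2)^{-\frac{n-1}2}$, with $c_n=0$ for odd $n$. Hence $f\mapsto Cw(t)$ has a smooth kernel whose derivatives $\partial_t^j\partial_{x,y}^\alpha$ are $O(\la t\ra^{-1-j})$. The Fourier transform of such a function decays rapidly for $k\ge1$, together with all its derivatives.
\end{proof}

For large $k=|\xi|$ the operator $I+E(k)$ is therefore invertible on $L^2(B_3)$. By \eqref{QE} and uniqueness,
$$u_\xi=Je_\xi-Q(k)(I+E(k))^{-1}Ce_\xi .$$
Choose $b\in C_c^\infty((0,\infty))$ equal to $1$ near $\supp\psi$, and put $C_h=Cb(hP_0)\eta_2$. For $h|\xi|\in\supp\psi$ we have
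$$(I+E(k))^{-1}Ce_\xi=C_he_\xi+d_\xi,$$
where
$$d_\xi=Cb(hP_0)\big((1-\eta_2)e_\xi\big)-E(k)(I+E(k))^{-1}Ce_\xi .$$
The function $d_\xi$ is supported in $B_3$, and all its derivatives in $(x,\xi)$ are $O(h^\infty)$. For the first term this holds because $1-\eta_2$ vanishes near the support of the coefficients of $C$. For the second it follows from Lemma \ref{E}.

Since $LJ=0$, \eqref{outg} and \eqref{QE} give
$$Q(k)d_\xi=R_0(k)\big(I+E(k)-LA(k)\big)d_\xi .$$
The $k$-derivatives of $A(k)$ are uniformly bounded on each Sobolev space. So Lemma \ref{far} shows that this term contributes $O(h^\infty)$ to $\|W_\lambda\|_\Sch$. By \eqref{stat} we arrive at
\begin{equation}\label{dec}
W_\lambda=J\psi(hP_0)-W^H_1+JW^H_2+O_\Sch(h^\infty).
\end{equation}
Here $W_1^H$ and $W_2^H$ are given by the integral in \eqref{stat}, with $u_\xi$ replaced by $A(k)C_he_\xi$ and by $R_0(k)(1-\eta_2)\hat F(k)C_he_\xi$, respectively.

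\subsection{The estimate of $W_1^H$}
Let $K$ be an operator which satisfies \eqref{K} and whose kernel is smooth and supported in a fixed compact set. Then
\begin{equation}\label{short}
\|Ke^{itP_0}\psi(hP_0)\|_\Sch\lesssim h^{-\frac{n-1}2}\la t\ra^{\frac{n-1}2}.
\end{equation}
Indeed, $K=K\rho$ for a cutoff $\rho$, so \eqref{in} and \eqref{K} bound the $L^1$ norm of $Ke^{itP_0}\psi(hP_0)\delta_y$. The estimates \eqref{K} and \eqref{out} bound the $L^1$ norm of $\psi(hP_0)e^{itP_0}K^{\rm t}\delta_x$. Now
$$W_1^H=\int_0^{T+1}\theta(t)S(t)C_h\,e^{itP_0}\psi(hP_0)\,dt,$$
so Lemma \ref{curved} and \eqref{short} give $\|W_1^H\|_\Sch\lesssim h^{-\frac{n-1}2}$.

\subsection{The estimate of $W_2^H$}
Put $K(t')=h(1-\eta_2)F(t')C_h$. It vanishes unless $T\le t'\le T+1$, and it satisfies \eqref{K} by Lemma \ref{curved}. Choose $b_1\in C_c^\infty((0,\infty))$ equal to $1$ near $\supp b$. For $hk\in\supp\psi$ we split
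$$R_0(k)=b_1(hP_0)R_0(k)+h^2q(hk,hD),\qquad q(\kappa,\xi)=\frac{b(\kappa)(1-b_1(|\xi|))}{|\xi|^2-\kappa^2}.$$

The function $q$ is smooth and compactly supported in $\kappa$. It is a symbol of order $-2$ in $\xi$, so the multipliers $\partial_\kappa^jq(\kappa,D)$ have integrable kernels. Fourier inversion in $k$ gives
$$h^2q(hk,hD)=\int_\R e^{ikt}\Lambda(t)dt,\qquad\|\Lambda(t)\|_\Sch\lesssim_N h\la t/h\ra^{-N}.$$
The corresponding part of $W_2^H$ is
$$h^{-1}\iint\Lambda(t)K(t')e^{i(t+t')P_0}\psi(hP_0)\,dt'dt .$$
By \eqref{short} its Schur norm is $O(h^{1-\frac{n-1}2})$.

For the other part we use
$$b_1(hP_0)R_0(k)=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{ikt-\varepsilon t}S_0(t)b_1(hP_0)\,dt .$$
With $b_2(r)=b_1(r)/r$ we have $h^{-1}S_0(t)b_1(hP_0)=\sin(tP_0)b_2(hP_0)$. So it suffices to bound, uniformly in $\varepsilon$ and $t'$, the Schur norm of $\int_0^\infty e^{-\varepsilon t}V_\pm(t)dt$, where
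$$V_\pm(t)=e^{\pm itP_0}b_2(hP_0)\,K(t')\,e^{i(t+t')P_0}\psi(hP_0).$$
Apply \eqref{out}, \eqref{K} and \eqref{in} in turn. As $t'$ is bounded, we obtain
$$\|V_\pm(t)\delta_y\|_1\lesssim\la t\ra^{\frac{n-1}2}\cdot h^{-\frac{n-1}2}\la t\ra^{-\frac{n-1}2}\la t-|y|\ra^{-2}=h^{-\frac{n-1}2}\la t-|y|\ra^{-2}.$$
The transpose $V_\pm(t)^{\rm t}$ has the same form, with $K(t')^{\rm t}$ in the middle. So it obeys the same bound. Integrating in $t$ gives $\|W_2^H\|_\Sch\lesssim h^{-\frac{n-1}2}$. Together with \eqref{dec}, this proves Theorem \ref{high}. \qed

\section{Proof of Theorems \ref{lower} and \ref{any}}\label{sec-unb}
We quote one result from Riemannian geometry. It is due to Green and Gulliver \cite{GG} for $n=2$ and to Croke \cite{Cro} in general.

\begin{theorem}\label{croke}
A metric which satisfies Assumption \ref{ass} and has no conjugate points is flat.
\end{theorem}

We also use the standard semiclassical calculus, see \cite[Chapters 10, 11 and 14]{Zwo} and \cite[Chapter 8]{GS}. Let $\Phi^\tau$ and $\Phi_0^\tau$ be the Hamilton flows of $|\xi|_g^2$ and $|\xi|^2$, and put $U(\tau)=e^{-i\tau hH}$. For fixed $\tau$, and microlocally on compact subsets of phase space, $U(\tau)$ is an elliptic semiclassical Fourier integral operator of order zero associated with $\Phi^\tau$. Egorov's theorem holds for it with an error $O(h)$ on $L^2$.

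\subsection{Proof of Theorem \ref{lower}}
For $y\in\R^n$ and $\omega\in\S$, let $\gamma_{y,\omega}$ be the geodesic which equals $y+t\omega$ for $t\ll0$. We say that $(y,\omega)$ \emph{escapes} if
$$\gamma_{y,\omega}(t)=Z(y,\omega)+t\,\Theta(y,\omega)\qquad\text{for }t\gg0,$$
with $\Theta\in\S$. The escaping pairs form an open set, on which $Z$ and $\Theta$ are smooth. For a variation through unit speed geodesics, the inner product of the variation field with $\gamma'$ is constant. Comparing $t\ll0$ with $t\gg0$, we get
\begin{equation}\label{gauss}
\Theta\cdot dZ=\omega\cdot dy .
\end{equation}
The following result is proved in Appendix \ref{app}.

\begin{proposition}\label{rank}
If $g$ is not flat, there is an escaping pair $(b_0,\omega_0)$ at which $D_y\Theta$ maps $\omega_0^\perp$ isomorphically onto $\Theta^\perp$.
\end{proposition}

\emph{Step 1: the canonical transformation.}
Locally in $(y,\xi)$, $\xi\ne0$, the map $\Omega=\Phi^\tau\circ\Phi_0^{-\tau}$ is independent of $\tau$ for large $\tau$. Its position component is $X(y,\xi)=\gamma_{y,\omega}(0)$, where $\omega=\xi/|\xi|$. Put $y_0=b_0+\ell\omega_0$ with $\ell$ large. Near $(y_0,\omega_0)$,
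$$X=Z(y-\ell\omega,\omega)+\ell\,\Theta(y-\ell\omega,\omega).$$
At $(y_0,\omega_0)$ we have $D_yX\,\omega_0=\Theta$. On $\omega_0^\perp$ we have
$$D_yX=\ell D_y\Theta+O(1),\qquad D_\xi X=-\ell^2D_y\Theta+O(\ell),$$
and $D_yX$ takes values in $\Theta^\perp$ there, by \eqref{gauss}. So we can fix $\ell$ such that $D_yX$ is invertible and $D_\xi X$ has rank $n-1$.

Let $x_0=X(y_0,\omega_0)$. Since $D_yX$ is invertible, $\Omega$ has a generating function $\Psi(x,\xi)$ near $(x_0,\omega_0)$. Differentiating $X(\nabla_\xi\Psi,\xi)=x$ gives $\Psi_{\xi\xi}=-(D_yX)^{-1}D_\xi X$. Hence $\Psi_{\xi\xi}(x_0,\omega_0)$ has rank $n-1$ and kernel $\R\omega_0$.

\emph{Step 2: the microlocal form of $W$.}
Let $B=a_1(hD)a_2(y)$, where $a_1$ and $a_2$ are cutoffs to small neighbourhoods of $\omega_0$ and $y_0$. Then $W_\lambda B=WB$ and $\|B\|_{p\to p}\lesssim1$. Fix $\tau$ large. For $s\ge\tau$ the phase $(x-y)\cdot\xi+s|\xi|^2$ in the kernel of $Ce^{ishH_0}B$ has $\xi$-gradient of size at least $cs$. So $\|Ce^{ishH_0}B\|_{2\to2}\lesssim_N(h/s)^N$. We combine this with Cook's formula
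$$W-J=-i\int_0^\infty e^{-itH}Ce^{itH_0}dt$$
and the identity $W=U(\tau)We^{i\tau hH_0}$. The result is
$$W_\lambda B=U(\tau)Je^{i\tau hH_0}B+O_{L^2\to L^2}(h^\infty).$$
The first term on the right is a Fourier integral operator associated with $\Omega$, elliptic at $(y_0,\omega_0)$. Therefore $W_\lambda B=\mathcal T+O_{L^2\to L^2}(h^\infty)$, where
$$\mathcal T(x,y)=(2\pi h)^{-n}\int e^{i(\Psi(x,\xi)-y\cdot\xi)/h}q(x,\xi;h)\,d\xi .$$
The amplitude $q$ is bounded in $C_c^\infty$, supported near $(x_0,\omega_0)$, and bounded below at that point. Stationary phase in the $n-1$ variables orthogonal to $\omega_0$ gives
\begin{equation}\label{sup}
|\mathcal T(x,y)|\lesssim h^{-\frac{n+1}2}.
\end{equation}

\emph{Step 3: the test functions.}
Let $1\le p\le2$. Take $u(y)=h^{-n}\beta((y-y_0)/h)$, where $\hat\beta$ is a nonzero cutoff near $\omega_0$, and put $w=\mathcal Tu$. The pseudodifferential operator $\mathcal T^*\mathcal T$ is elliptic at $(y_0,\omega_0)$, so $\|w\|_2^2\sim h^{-n}$. By \eqref{sup}, $\|w\|_\infty\lesssim h^{-\frac{n+1}2}$. Hence
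$$\|u\|_p\sim h^{-\frac n{p'}},\qquad\|w\|_{p'}\lesssim h^{-\frac n{p'}-(n+1)(\frac12-\frac1{p'})}.$$
On the other hand,
$$h^{-n}\sim\|w\|_2^2\lesssim\|W_\lambda\|_{p\to p}\|u\|_p\|w\|_{p'}+O(h^\infty).$$
It follows that $\|W_\lambda\|_{p\to p}\gtrsim h^{-(n-1)(\frac12-\frac1{p'})}=\lambda^{s_p}$.

The same argument applies to $\mathcal T^*$, with a test function concentrated at $\Omega(y_0,\omega_0)$. By duality it gives the bound for $2\le p\le\infty$. \qed

\subsection{Proof of Theorem \ref{any}}
Suppose that $\mathcal W\la D\ra^{-s}$ is bounded on $L^p$. By Fourier inversion, $F(H)=\mathcal WF(H_0)\mathcal W^*$ for $F\in C_c^\infty(\R)$. The free dispersive estimate then gives
\begin{equation}\label{disp}
\|e^{-itH}\psi(h\sqrt H)\|_{p'\to p}\lesssim h^{-2s}|t|^{-n(\frac12-\frac1p)},\qquad t\ne0,\ 0<h\le1 .
\end{equation}

For (ii), take $h=1/\lambda_j$ and $t=\lambda_j^M$. For each fixed $M$, the spectral theorem shows that
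$$\big|\la e^{-itH}\psi(h\sqrt H)u_j,u_j\ra\big|\gtrsim1\qquad\text{for large }j.$$
Since $\|u_j\|_{p'}\lesssim1$, this contradicts \eqref{disp} when $M$ is large.

For (i), take $t=\tau h$ in \eqref{disp}. The next proposition then forces $2s\ge\frac13(\frac12-\frac1p)$.

\begin{proposition}
If $g$ is not flat, there is $\tau>0$ such that for $2\le p\le\infty$ and small $h$,
$$\|U(\tau)\psi(h\sqrt H)\|_{p'\to p}\gtrsim h^{-(n+\frac13)(\frac12-\frac1p)}.$$
\end{proposition}

\begin{proof}
In this proof $X(y,\xi)$ is the position component of $\Phi^\tau$. By Theorem \ref{croke} we can choose $\tau$ and $(y_0,\xi_0)$, with $|\xi_0|_g=1$, at which $D_\xi X$ is singular. Put $x_0=X(y_0,\xi_0)$. Choose a unit vector $v$ with $(D_\xi X)^{\rm t}v=0$, and put $e=(D_yX)^{\rm t}v$. Then $e\ne0$, because $\Phi^\tau$ is a diffeomorphism. Because it is symplectic, $D_\xi X(D_yX)^{\rm t}$ is symmetric, and so $D_\xi X\,e=0$.

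Rotate the $y$ coordinates so that $e$ points along the first axis. Then the linear part of $v\cdot(X-x_0)$ is a multiple of $(y-y_0)_1$. Moreover, the linear part of $X-x_0$ does not contain $(\xi-\xi_0)_1$.

Fix $0\neq\beta\in C_c^\infty(\R^n)$, and let $f$ be the $L^2$-normalized multiple of
$$e^{iy\cdot\xi_0/h}\beta\big(h^{-2/3}(y-y_0)_1,\ h^{-1/2}(y-y_0)'\big).$$
Consider the $2n$ operators $(y-y_0)_j$ and $(hD-\xi_0)_j$. Applied to $f$, the operator $(y-y_0)_1$ gives $O(h^{2/3})$ in $L^2$, the operator $(hD-\xi_0)_1$ gives $O(h^{1/3})$, and the others give $O(h^{1/2})$. Any product of two of them gives $O(h^{2/3})$.

Put $u=U(\tau)\psi(h\sqrt H)f$. For $\rho\in C_c^\infty(\R^n)$, Egorov's theorem gives
$$U(-\tau)\rho u={\rm Op}_h\big(\rho(X)\psi(|\xi|_g)\big)f+O_{L^2}(h).$$
We expand the symbol at $(y_0,\xi_0)$ to first order, with a quadratic remainder. Let $\rho_0$ be a cutoff equal to $1$ near $x_0$. Taking for $\rho$ the functions $\rho_0$, $v\cdot(x-x_0)\rho_0$ and $(x-x_0)_j\rho_0$, we find
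$$\|\rho_0u\|_2\gtrsim1,\qquad\|v\cdot(x-x_0)\rho_0u\|_2\lesssim h^{2/3},\qquad\big\||x-x_0|\rho_0u\big\|_2\lesssim h^{1/2}.$$
By Chebyshev's inequality, $\|u\|_{L^2(\Pi)}\gtrsim1$ for a box $\Pi$ of volume $|\Pi|\sim h^{\frac23+\frac{n-1}2}$. H\"older's inequality gives $\|u\|_p\gtrsim|\Pi|^{\frac1p-\frac12}$, while $\|f\|_{p'}\sim|\Pi|^{\frac12-\frac1p}$. The quotient is the claimed bound.
\end{proof}

\section{Proof of Lemmas \ref{free} and \ref{curved}}\label{sec-key}
We use the angular decomposition of \cite{SSS}, see also \cite[Chapter IX, Section 4]{Ste}. Let $0<\vartheta\le h^{1/2}$ and $\omega\in\S$, and write $\xi_\perp$ for the component of $\xi$ orthogonal to $\omega$. Consider a function $\beta$ on the sector $\{|\xi|\sim1/h,\ |\xi/|\xi|-\omega|\lesssim\vartheta\}$. We call it \emph{tame} if
$$|(\omega\cdot\partial_\xi)^j\partial_{\xi_\perp}^\alpha\beta|\lesssim_{j,\alpha} h^j(h/\vartheta)^{|\alpha|}.$$
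It is a \emph{bump} if in addition it is supported in the sector. We need three standard facts.
\begin{itemize}
\item[(B1)] A bump satisfies $|\check\beta(x)|\lesssim_N h^{-n}\vartheta^{n-1}(1+|\omega\cdot x|/h+\vartheta|x|/h)^{-N}$. In particular $\|\check\beta\|_1\lesssim1$.
\item[(B2)] If $\phi$ is smooth and homogeneous of degree one, then $h\vartheta^{-2}(\phi(\xi)-\nabla\phi(\omega)\cdot\xi)$ is tame.
\item[(B3)] There is a partition of unity $\{\zeta_\nu\}$, homogeneous of degree zero, indexed by a maximal $\vartheta$-separated set $\{\omega_\nu\}\subset\S$, such that each $\zeta_\nu(\xi)b(h|\xi|)$ is a bump in the direction $\omega_\nu$.
\end{itemize}
Unless stated otherwise, $\vartheta=h^{1/2}$. There are then $O(h^{-\frac{n-1}2})$ indices $\nu$.

Put $u_\nu=\zeta_\nu(D)b(hP_0)u$. We claim that
\begin{equation}\label{sect}
\sum_\nu\|u_\nu\|_1\lesssim\min\big\{\|u\|_\X,\ h^{-\frac{n-1}2}\|u\|_1\big\}.
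\end{equation}
The second bound follows from (B1). For the first, fix $\omega$ and put $d_\nu=h^{-1/2}{\rm dist}(\omega_\nu,\{\pm\omega\})$. On the $\nu$-th sector, the function $\la d_\nu\ra^{-2}(1+h|\xi_\perp|^2)$ is tame and bounded below. So
$$\la d_\nu\ra^{2n}(1+h|\xi_\perp|^2)^{-n}\zeta_\nu(\xi)b(h|\xi|)$$
is a bump, and $\|u_\nu\|_1\lesssim\la d_\nu\ra^{-2n}\|u\|_\omega$. Since $\sum_\nu\la d_\nu\ra^{-2n}\lesssim1$, the claim follows from the definition of $\X$.

Choose bumps $\beta_\nu$ equal to $1$ on the support of $\zeta_\nu(\xi)b(h|\xi|)$. Then
\begin{equation}\label{atoms}
b(hP_0)u=\sum_\nu\int u_\nu(z)\,\check\beta_\nu(\cdot-z)\,dz .
\end{equation}

\subsection{Proof of Lemma \ref{free}}
Use (B3) with $\vartheta=(h/\la t\ra)^{1/2}$ to split $\beta_\nu$ into $O(\la t\ra^{\frac{n-1}2})$ bumps of that aperture. For a piece with direction $\omega'$, (B2) shows that multiplication by $e^{it(|\xi|-\omega'\cdot\xi)}$ gives another bump. So $\|e^{itP_0}\check\beta_\nu\|_1\lesssim\la t\ra^{\frac{n-1}2}$ by (B1). Now \eqref{out} follows from \eqref{sect} and \eqref{atoms}.

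For \eqref{in}, put $w=e^{itP_0}b(hP_0)\delta_y$. First let $|t|\le1$. By (B2), $\zeta_\nu(D)w$ is the inverse Fourier transform of a bump, translated to the point $y-t\omega_\nu$. The same is true of its derivatives $\partial_{\omega_\nu}^\alpha$. Hence $\|\rho\,\zeta_\nu(D)w\|_{\omega_\nu}\lesssim\la y\ra^{-2}$, and we sum over $\nu$.

Now let $|t|\ge1$. The function $w$ depends only on $r=|x-y|$. By \eqref{wave}, its derivatives of order $j$, in $x$ or in $r$, are bounded by a constant times
\begin{equation}\label{prof}
h^{-n-j}\la r/h\ra^{-\frac{n-1}2}\la(r-|t|)/h\ra^{-N}.
\end{equation}
Write $\rho=\sum_Q\rho_Q$ by a partition of unity subordinate to boundedly overlapping cubes $Q$ of side $h^{1/2}$ and centre $x_Q$. Cubes with $|x_Q-y|\le\frac14$ occur only if $|y|\lesssim1$. On them $r\le|t|/2$, so they contribute $O((h/|t|)^\infty)$.

For any other cube put $\omega_Q=(x_Q-y)/|x_Q-y|$. On $Q$ we have $|\partial_{\omega_Q}^\alpha r|\lesssim h$ for all $|\alpha|\ge1$. The chain rule and \eqref{prof} give
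$$|\partial_{\omega_Q}^\alpha(\rho_Qw)|\lesssim\mathbf 1_Q\,h^{-\frac{n+1}2}\la t\ra^{-\frac{n-1}2}\la(r-|t|)/h\ra^{-4}.$$
On $\supp\rho$ we have $r=|y|+O(1)$, and every sphere meets $\supp\rho$ in a set of bounded area. So the integral of the last factor over $\supp\rho$ is $O(h\la|t|-|y|\ra^{-2})$. Summing over $Q$ proves \eqref{in}. \qed

\subsection{Proof of Lemma \ref{curved}}
The support statement follows from finite speed of propagation.

\emph{Step 1: elementary operators.} We call
$$Tu(x)=\int e^{i\phi(x,\xi)}a(x,\xi)\hat u(\xi)\,d\xi$$
\emph{elementary} if the following conditions hold uniformly. The phase $\phi$ is real and homogeneous of degree one in $\xi$. All derivatives of $\nabla_x\phi$ are bounded for $|\xi|=1$, and $|\nabla_x\nabla_\xi\phi-I|\le\frac12$. The amplitude is supported where $|x|\lesssim1$ and $|\xi|\sim1/h$, and $|\partial_x^\alpha\partial_\xi^\beta a|\lesssim h^{|\beta|}$. We claim that
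\begin{equation}\label{elem}
\|Tu\|_\X\lesssim\min\big\{\|u\|_\X,\ h^{-\frac{n-1}2}\|u\|_1\big\}.
\end{equation}
By \eqref{sect} and \eqref{atoms}, it suffices to prove $\|f\|_\X\lesssim1$, uniformly in $z$ and $\nu$, for
$$f(x)=\int e^{i(\phi(x,\xi)-z\cdot\xi)}a(x,\xi)\beta_\nu(\xi)\,d\xi .$$
The map $\kappa(x)=\nabla_\xi\phi(x,\omega_\nu)$ is a bi-Lipschitz diffeomorphism of $\R^n$. Put $x_0=\kappa^{-1}(z)$, and let $\omega'$ be the direction of $\nabla_x\phi(x_0,\omega_\nu)$. By (B2), the function $\phi(x,\xi)-\kappa(x)\cdot\xi$ and its $x$-derivatives are tame. So (B1) gives
\begin{equation}\label{pack}
|f(x)|\lesssim h^{-\frac{n+1}2}\big(1+|\omega_\nu\cdot(\kappa(x)-z)|/h+|\kappa(x)-z|/h^{1/2}\big)^{-N}.
\end{equation}
The right side has integral $O(1)$.

Applying $\partial_{\omega'}^\alpha$ to $f$ differentiates $a$ and inserts factors $\partial_{\omega'}^\beta\phi$ with $|\beta|\ge1$. Each such factor carries at least one full power of $h$, and is then tame, unless it is $h^{1/2}v\cdot\nabla_x\phi$ with $v\perp\omega'$. Up to a tame function, this last factor equals $h^{1/2}(v\cdot\nabla\kappa(x))\cdot\xi$. By Euler's identity,
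$$(v\cdot\nabla\kappa(x))\cdot\omega_\nu=v\cdot\nabla_x\phi(x,\omega_\nu)=O(|x-x_0|).$$
So the factor is $\la h^{-1/2}(x-x_0)\ra$ times a tame function. Since $|x-x_0|\sim|\kappa(x)-z|$, this growth is absorbed by taking $N$ larger. Thus $\partial_{\omega'}^\alpha f$ also satisfies \eqref{pack}. Hence $\|f\|_{\omega'}\lesssim1$, which proves \eqref{elem}.

\emph{Step 2: iteration.} Call an operator \emph{negligible} if its kernel is $O(h^\infty)$ in $\mathcal S(\R^{2n})$. Call it a \emph{chain} if, up to a negligible operator, it is a finite sum of products $T_j\cdots T_1\rho'$, where $j\ge1$, the $T_i$ are elementary and $\rho'\in C_c^\infty$. Every chain satisfies \eqref{elem}.

For an elementary phase, $|\nabla_x\phi|\sim|\xi|$. Integration by parts in $x$ therefore shows that a chain $V$ satisfies
\begin{equation}\label{loc}
V=b_*(hP_0)V+\text{negligible},
\end{equation}
where $b_*\in C_c^\infty((0,\infty))$ equals $1$ on a large enough interval.

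The wave group on the data $(u,h\partial_tu)$ is
$$\mathcal U(t)=\begin{pmatrix}\cos(t\sqrt H)&h^{-1}S(t)\\-hHS(t)&\cos(t\sqrt H)\end{pmatrix}.$$
We recall Lax's parametrix \cite[Chapter VIII]{Tay}. There is $t_0>0$ such that for $|t|\le t_0$, on data supported in a fixed compact set, each of $\cos(t\sqrt H)$, $S(t)$ and $HS(t)$ is the sum of a smoothing operator and two operators
$$u\mapsto\int e^{i\phi_\pm(t,x,\xi)}a_\pm(t,x,\xi)\hat u(\xi)d\xi .$$
The symbols $a_\pm$ have order $0$, $-1$ and $1$, respectively. The phases solve $\partial_t\phi_\pm=\pm|\nabla_x\phi_\pm|_g$ with $\phi_\pm=x\cdot\xi$ at $t=0$, and they are elementary phases if $t_0$ is small. By finite speed of propagation, the symbols and the smoothing kernels can be taken compactly supported in space.

Composed with $b_*(hP_0)$, the smoothing operators become negligible, and the other terms in the entries of $\mathcal U(t)$ become elementary. By \eqref{loc}, $\mathcal U(t)$ therefore takes chains with compactly supported kernels to such chains. The group law extends this to any bounded interval of $t$. The operator $hC_h$ is a chain, and $K$ is an entry of $\mathcal U(t)$ applied to $hC_h$. So $K$ is a chain.

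Finally, \eqref{loc} and the support of $K$ give $K^{\rm t}=K^{\rm t}\rho'b_*(hP_0)\rho'$ up to a negligible operator, for a suitable cutoff $\rho'$. The operator $\rho'b_*(hP_0)\rho'$ is a chain. The transpose of an entry of $\mathcal U(t)$ is the same entry conjugated by the smooth density of $d{\rm vol}_g$. By \eqref{loc}, multiplication by smooth functions and the operators $hC^{\rm t}$ and $\rho\,b(hP_0)$ also take chains to chains. So $K^{\rm t}$ is a chain, and \eqref{K} follows. \qed

\appendix
\section{The rank of the scattering map}\label{app}
We prove Proposition \ref{rank}. Step 1 adapts the argument of Hartman and Nirenberg \cite{HN} that the rulings of a developable hypersurface are complete.

Assume that the conclusion of the proposition fails. We show that $g$ is flat. Fix $\omega$, and let $\mathcal O\subset\omega^\perp$ be the open set of $b$ such that $(b,\omega)$ escapes. Regard $\Theta$, $Z$ and $\sigma=Z\cdot\Theta$ as functions on $\mathcal O$. They have the following properties.
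\begin{itemize}
\item[(a)] By \eqref{gauss}, $d\sigma=Z\cdot d\Theta$.
\item[(b)] The map $\iota=(\Theta,Z)$ is an immersion. Indeed, a nonzero Jacobi field cannot vanish for all large $t$.
\item[(c)] If $|b|>1$, then $\Theta=\omega$ and $Z=b$. If $|b|\le1$, the outgoing line meets $\overline{B_1}$, so $|Z-\sigma\Theta|\le1$.
\item[(d)] If $b_j\in\mathcal O$, $b_j\to b$ and $|Z(b_j)|\le A$, then $b\in\mathcal O$. Indeed, at time $A+2$ these geodesics satisfy $|\gamma|\ge2$ and $\gamma\cdot\gamma'\ge2$. The limit geodesic does too, so it escapes.
\end{itemize}

\emph{Step 1: $d\Theta=0$ on $\mathcal O$.}
Let $r\le n-2$ be the maximal rank of $d\Theta$, and suppose $r\ge1$. The set $\mathcal O_r$ where the rank equals $r$ is open. Choose $b_*\in\mathcal O_r$ with $\theta_0:=\Theta(b_*)\ne\omega$. Let $\mathcal L$ be the component of $\mathcal O_r\cap\Theta^{-1}(\theta_0)$ containing $b_*$.

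By the constant rank theorem, near each point of $\mathcal L$ the map $\Theta$ is a submersion onto an $r$-dimensional submanifold $\Sigma\subset\S$. By (a), $\sigma=f\circ\Theta$ there for a function $f$ on $\Sigma$. The germ of $(\Sigma,f)$ at $\theta_0$ is locally constant along $\mathcal L$, and hence constant. Again by (a), near $\mathcal L$ the map $\iota$ takes values in
$$\mathcal N=\big\{(\theta,z):\ \theta\in\Sigma,\ z\cdot\theta=f(\theta),\ z\cdot v=df(\theta)v\ \text{ for all }v\in T_\theta\Sigma\big\}.$$
This is an affine bundle over $\Sigma$ of total dimension $n-1$. By (b), $\iota$ is a local diffeomorphism into $\mathcal N$. So $Z(\mathcal L)$ is a nonempty open subset of the fibre over $\theta_0$, which is an affine space of dimension $n-1-r\ge1$.

On the other hand, $\mathcal L$ is compact. By (c) it is bounded, and $Z$ is bounded on it because $\sigma$ is constant. So by (d) a limit point $b$ of $\mathcal L$ lies in $\mathcal O$, and $\iota(b)$ lies in the fibre of $\mathcal N$ over $\theta_0$. At points of $\mathcal L$ the range of $d\iota$ is the tangent space of $\mathcal N$. By (b) and continuity, the same holds at $b$. The projection of this tangent space to the $\theta$ variable has rank $r$. Thus $b\in\mathcal O_r$, and hence $b\in\mathcal L$.

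So $Z(\mathcal L)$ is a nonempty compact open subset of an affine space of positive dimension. This is impossible, and therefore $r=0$.

\emph{Step 2: the scattering map is trivial.}
By Step 1 and (a), $\Theta$ and $\sigma$ are locally constant on $\mathcal O$. So the set where $\Theta=\omega$ and $\sigma=0$ is open. By (c) and (d) it is nonempty and closed in $\omega^\perp$. Hence it is all of $\omega^\perp$.

As $\omega$ was arbitrary, every pair $(y,\omega)$ escapes, with $\Theta=\omega$ and $(Z-y)\cdot\omega=0$. Differentiating the last identity and using \eqref{gauss}, we get $(Z-y)\cdot d\omega=0$. Therefore $Z=y$. A geodesic meets $\overline{B_1}$ in a single time interval. It follows that
\begin{equation}\label{line}
\gamma_{y,\omega}(t)=y+t\omega\qquad\text{whenever }|\gamma_{y,\omega}(t)|>1\text{ or }|t+y\cdot\omega|>1 .
\end{equation}

\emph{Step 3: there are no conjugate points.}
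The vectors $\gamma'_{y,\omega}(0)$ form an open subset of the unit sphere bundle. By \eqref{line}, $y$ stays bounded when $\gamma_{y,\omega}(0)$ does, so this subset is also closed. Hence every unit speed geodesic is some $\gamma_{y,\omega}$.

By \eqref{line}, each geodesic segment joining two points outside $\overline{B_1}$ has length equal to their Euclidean distance. Since $g$ is complete, one of these segments is minimizing, and so all of them are. Every geodesic segment is contained in the interior of such a segment. Thus $g$ has no conjugate points, and it is flat by Theorem \ref{croke}. \qed

\end{document}
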